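\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{On Nonperiodic H\"older Euler Flows Built from Rigid Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{IO14}, Isett and Oh proved two theorems on Euler flows of class $C^\alpha_{t,x}(\R\times\R^3)$ with $\alpha<1/5$. The first prescribes the energy profile of a compactly supported flow. The second perturbs a smooth flow inside a bounded region so that it becomes rough and gains energy. We give short, self-contained proofs of both. We also reach the endpoint in the first theorem: every non-negative, compactly supported function of class $C^{2\alpha/(1-\alpha)}$ is an energy profile.

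Our corrections are localized Mikado flows with constant coefficients, each translated rigidly along one particle trajectory. The new Reynolds stress is an explicit differential expression in two scalar potentials per wave, and only first derivatives enter the induction. The proof uses no mollification, no transport equations and no inverse divergence operator.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the incompressible Euler equations on $\R\times\R^3$,
\begin{equation}\label{E}\tag{E}
\pr_t v+\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0,
\end{equation}
and in particular those solutions whose energy changes in time. A weak solution is a pair of continuous functions $(v,p)$ satisfying \eqref{E} as distributions. Its energy profile is the function $t\mapsto\int|v|^2(t,x)\,dx$.

Onsager \cite{Ons49} identified the H\"older exponent $1/3$ as the threshold for conservation of energy. Conservation above the threshold was established in \cite{Eyi94,CET94}. On the torus, nonconservative H\"older flows were constructed by convex integration for exponents below $1/10$ \cite{DLS13,DLS14}, then below $1/5$ \cite{Ise17,BDLIS15}, and finally below $1/3$ \cite{Ise18,BDLSV19}. For $\alpha<1/3$ a constraint on the energy survives: the profile of a $C^\alpha$ flow is of class $C^{2\alpha/(1-\alpha)}$ \cite{Ise13}.

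The first H\"older continuous examples with compact support in $\R\times\R^3$ are due to Isett and Oh \cite{IO14}, in work later published in two parts \cite{IO16,IO17}. Our purpose is to give a simple proof of their two main theorems. We state both in a slightly stronger form.

\begin{thm}[Prescribed energy profile]\label{thm:energy}
Let $0<\alpha<1/5$ and $\gamma=\frac{2\alpha}{1-\alpha}$. Let $U\subseteq\R^3$ be open and nonempty, and let $\bar e\in C^\gamma(\R)$ be non-negative with compact support. Then there are weak solutions $(v_A,p_A)\in C^\alpha_{t,x}\times C^{2\alpha}_{t,x}$ of \eqref{E}, $0\le A\le1$, supported in a compact subset of $\supp\bar e\times U$, such that
\[
\int_{\R^3}|v_A|^2(t,x)\,dx=A\bar e(t)\quad\text{for all }t\in\R,\qquad \lim_{A\to0}\|v_A\|_{C^\alpha_{t,x}}=0.
\]
\end{thm}

\begin{thm}[Perturbation of a smooth flow]\label{thm:pert}
Let $0<\alpha<1/5$ and $\delta>0$. Let $(\bar v,\bar p)$ be a smooth solution of \eqref{E}, and let $\Omega,\calU\subseteq\R\times\R^3$ be nonempty bounded open sets with $\overline\Omega\subseteq\calU$. Then there is a weak solution $(v,p)$ with the following properties.
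\begin{enumerate}
\item $(v,p)=(\bar v,\bar p)$ outside a compact subset of $\calU$.
\item $\|v-\bar v\|_{C^\alpha_{t,x}}+\|p-\bar p\|_{C^{2\alpha}_{t,x}}<\delta$.
\item If $\Omega'\subseteq\R^3$ is open and nonempty and $\{t\}\times\Omega'\subseteq\Omega$, then $v(t,\cdot)\notin C^s(\Omega')\cup W^{s,1}(\Omega')$ for every $s\in(\alpha,1)$, and in particular for $s=1/5$. Thus $v$ agrees with $\bar v$ on no nonempty open subset of $\Omega$.
\item There is a time $t_\star$ such that
\[
\int_{\R^3}\psi(x)|v|^2(t_\star,x)\,dx>\int_{\R^3}\psi(x)|\bar v|^2(t_\star,x)\,dx
\]
for every $\psi\in C_c^\infty(\R^3)$ equal to $1$ on $\{x:(t_\star,x)\in\calU\}$. If the energy of $v$ is finite, it is not constant.
\end{enumerate}
\end{thm}

Some remarks on these statements are in order.
\begin{itemize}
\item They contain Theorems 1.1 and 1.2 of \cite{IO14}. We do not discuss the $h$-principle in the appendix of that paper.
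\item The profile in \cite{IO14} is assumed to have a H\"older exponent strictly greater than $\frac{2\alpha}{1-\alpha}$. De Rosa and Tione \cite{DRT22}, who treat strictly positive profiles on the torus for all $\alpha<1/3$, make the same assumption. By the result of \cite{Ise13} quoted above, the regularity required in Theorem~\ref{thm:energy} is also necessary.
\item The proofs use no result from the literature on convex integration. The ideas borrowed from it are identified below.
\end{itemize}

\subsection{New Ideas in the Proof of Theorem~\ref{thm:energy}}

We keep the greedy rule of \cite{IO14}: each stage supplies all the missing energy except for a reserve left to the next stage. In \cite{IO14} the square root of this increment has to be smoothed, which calls for a commutator estimate and a second version of the Main Lemma. Our construction reads the increment only at the points of a lattice and needs no regularity from it. The greedy rule can therefore be applied as it stands, and one Main Lemma serves both theorems.

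\subsection{New Ideas in the Construction}

\subsubsection{Rigid waves}

As in \cite{DLS13}, we remove the error in the equation by adding waves of increasing frequency. In \cite{DLS13,DLS14} the waves travel with constant velocities. The advance to $1/5$ in \cite{Ise17} came from transporting their phases by the mollified flow and keeping track of advective derivatives. We keep track of advective derivatives as well, but we let each wave follow a single trajectory without changing shape. In the moving frame the wave is an explicit function with constant coefficients. Spatial derivatives of the wave never fall on the old velocity or the old stress, so there is no loss of derivatives to repair.

The profiles are the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS17}. We keep them disjoint by localizing to small space-time cells and choosing shifts, an idea of De Lellis and Kwon \cite{DLK22}. For rigid waves this takes a few lines. The cells themselves are the Eulerian cylinders of \cite{IO14}. That paper is also our source for the geometric growth of frequencies, and for the idea of deducing roughness from the local energy of the waves.

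\subsubsection{Avoiding the symmetric divergence equation}

The central difficulty in \cite{IO14} is to solve $\dv R=F$ for a symmetric, compactly supported $R$ with good transport properties. We never meet this problem, because each error is written as a divergence from the start. We apply cutoffs to potentials, as is done for plane waves in \cite{DLS09}. One potential gives the velocity in the double curl form of \cite{IO14}. A second gives a divergence-free symmetric tensor, in the manner of the stress functions of elasticity (compare \cite{EPP24}). Subtracting this tensor removes the oscillating part of the quadratic term.

\subsubsection{Comparison with other proofs}

The shorter proof of the exponent $1/5$ in \cite{BDLIS15} and the schemes of \cite{BDLSV19,DLK22,DRT22} are periodic. Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP24} obtain compact spatial support for all $\alpha<1/3$ by adapting \cite{BDLSV19} and solving the symmetric divergence equation through Hodge theory. All of these arguments use mollification, higher order estimates for transport equations, and an inverse divergence with oscillatory estimates. Those that reach $1/3$ also glue together exact local solutions. The analytic input here consists of Gronwall's inequality, the product rule, and six fixed solutions of Poisson's equation on $\T^3$.

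Our method stops at $1/5$, for a reason that is easy to see. One stage reduces the stress by a factor $\ep$, so the next velocity correction is smaller by about $\ep^{1/2}$. The same stage raises the velocity gradient from $\ep$ to $\ep^{-1}$, so the next time scale is shorter by about $\ep^2$. Lengths thus shrink by about $\ep^{5/2}$, the fifth power of the factor for velocities.

\section{Organization of the Paper}

Section~\ref{sec:main} states the Main Lemma, which describes one stage of the construction. It is proved in Sections~\ref{sec:cyl}--\ref{sec:stress} and iterated in Section~\ref{sec:param}. Theorem~\ref{thm:pert} is deduced in Section~\ref{sec:pert} and Theorem~\ref{thm:energy} in Section~\ref{sec:energy}.

We write $|\cdot|$ for the Euclidean norm of a vector or tensor and $\|\cdot\|$ for its supremum over $\R\times\R^3$. The operators $\nabla$, $\Delta$ and $\dv$ act in $x$, and $\pr_\xi=\xi\cdot\nabla$. The letter $C$ and the symbol $O(\cdot)$ always refer to absolute constants.

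\section{The Main Lemma}\label{sec:main}

The Euler--Reynolds system of \cite{DLS13} is
\begin{equation}\label{ER}
\pr_tv+\dv(v\otimes v)+\nabla p=\dv R,\qquad\dv v=0,
\end{equation}
where the stress $R$ is a symmetric tensor. If $(v,p,R)$ is a solution, then $(v+V,p+P,R_1)$ is another exactly when
\begin{equation}\label{step}
\pr_tV+\dv(v\otimes V+V\otimes v+V\otimes V)+\nabla P=\dv(R_1-R),\qquad\dv V=0.
\end{equation}
We will solve \eqref{step} without assuming either equation in \eqref{ER}. This will allow us to cut off the background flow in Theorem~\ref{thm:pert}.

\begin{defn}\label{def:slow}
Let $v$ be a vector field and $R$ a symmetric tensor field, both in $C_c^\infty(\R\times\R^3)$, and put $D_t=\pr_t+v\cdot\nabla$. Given a length $\ell>0$ and a speed $u>0$, let $\tau=\ell/u$. We call $(v,R)$ \emph{$\ep$-slow at scale $(\ell,u)$} if
\[
\tau\|\nabla v\|\le\ep,\qquad\tau\|D_tv\|\le u,\qquad\ell\|\nabla R\|+\tau\|D_tR\|\le\ep u^2.
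\]
\end{defn}

The size and the support of the corrections will be described by
\begin{align*}
\|F\|_*&=\|F\|+\ep\ell\|\nabla F\|+\ep\tau\|D_tF\|,\\
Z(t,x)&=\{(t',x'):|t'-t|\le\tau,\ |x'-x|\le2\ell+\tau\|v\|\}.
\end{align*}

\begin{lem}[The Main Lemma]\label{lem:main}
There are absolute constants $\ep_0,c_0>0$ and $C_0\ge1$ with the following property. Let $0<\ep\le\ep_0$ and let $(v,R)$ be $\ep$-slow at scale $(\ell,u)$. Let $e(t,x)$ be any function with bounded support such that
\begin{equation}\label{admissible}
12|R|\le e\le u^2\quad\text{at every point.}
\end{equation}
Then \eqref{step} has a solution $V,P,R_1\in C_c^\infty(\R\times\R^3)$ with $R_1$ symmetric. With $v_1=v+V$, it satisfies:
\begin{enumerate}
\item[(a)] $\|V\|_*\le C_0u$, $\ \|P\|_*\le C_0u^2$ and $\|R_1\|_*\le C_0\ep u^2$.
\item[(b)] If $e=0$ on $Z(t,x)$, then $V$, $P$ and $R_1$ vanish at $(t,x)$.
\item[(c)] Suppose $e=0$ for $|x|>\rho$, where $\rho\ge\ell$, and put $E(s)=\ell^3\sum_{n\in\Z^3}e(s,\ell n)$. Then for every $t$,
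\[
\inf_{|s-t|\le\tau}E(s)-C_0\ep u^2\rho^3\le\int\big(|v_1|^2-|v|^2\big)(t,x)\,dx\le\sup_{|s-t|\le\tau}E(s)+C_0\ep u^2\rho^3.
\]
\item[(d)] If $e=u^2$ on $Z(t,x)$, then $\displaystyle\int_{|h|<4}|v_1(t,x+\ell h)-v_1(t,x)|\,dh\ge c_0u$.
\end{enumerate}
\end{lem}

Replacing $v$ by $u^{-1}v(\tau t,\ell x)$ and $(R,e)$ by $u^{-2}(R,e)(\tau t,\ell x)$ reduces the lemma to the case $\ell=u=\tau=1$. In Sections~\ref{sec:cyl}--\ref{sec:stress} we therefore assume that $\ep\le1/10$ and
\begin{equation}\label{hyp}
\|\nabla v\|\le\ep,\qquad\|D_tv\|\le1,\qquad\|\nabla R\|+\|D_tR\|\le\ep,\qquad12|R|\le e\le1.
\end{equation}
We write $F=O_*(\sigma)$ when $\|F\|_*=\|F\|+\ep\|\nabla F\|+\ep\|D_tF\|\le C\sigma$. The product rule gives $O_*(\sigma)O_*(\sigma')=O_*(\sigma\sigma')$.

\section{Preliminaries on Eulerian Cylinders}\label{sec:cyl}

A trajectory is a solution of $\dot X(t)=v(t,X(t))$. Under \eqref{hyp}, nearby trajectories are almost parallel.

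\begin{lem}\label{lem:traj}
If $X,Y$ are trajectories and $|X(t_0)-Y(t_0)|\le4$, then
\[
|(X-Y)(t)-(X-Y)(t_0)|\le10\ep\le1\qquad\text{for }|t-t_0|\le2.
\]
\end{lem}
\begin{proof}
On this interval Gronwall's inequality gives $|X-Y|\le4\exp(2\ep)<5$. Hence $|\dot X-\dot Y|\le5\ep$.
\end{proof}

For a lattice point $I=(t_I,x_I)\in\Z\times\Z^3$, let $X_I$ be the trajectory with $X_I(t_I)=x_I$, and define the cylinder
\[
Q_I=\{(t,x):|t-t_I|<1,\ |x-X_I(t)|<2\}.
\]
Since $|\dot X_I|\le\|v\|$, we have
\begin{equation}\label{QZ}
(t,x)\in Q_I\quad\Longrightarrow\quad I\in Z(t,x).
\end{equation}
Fix $\eta\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\eta^2(s-j)=1$, and let $\chi(x)=\eta(x_1)\eta(x_2)\eta(x_3)$. Then $\sum_{n\in\Z^3}\chi^2(x-n)=1$ and $\int\chi^2=1$. Our cutoffs are
\[
\chi_I(t,x)=\eta(t-t_I)\,\chi(x-X_I(t))\in C_c^\infty(Q_I).
\]
Their squares form only an approximate partition of unity, but this is enough.

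\begin{lem}\label{lem:cyl}
\begin{enumerate}
\item[(i)] Each $Q_I$ meets at most $N=3\cdot11^3$ of the cylinders, itself included.
\item[(ii)] $v-\dot X_I=O_*(\ep)$, where the suprema are taken over $Q_I$.
\item[(iii)] $R-\sum_I\chi_I^2R(I)=O_*(\ep)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $Q_{I'}$ meets $Q_I$, then $|t_{I'}-t_I|\le1$, and $|x_{I'}-X_I(t_{I'})|\le5$ by Lemma~\ref{lem:traj}.

(ii) On $Q_I$ we have $|v-\dot X_I|\le2\ep$ and $|\nabla v|\le\ep$. Also $|D_t(v-\dot X_I)|\le2$, because $\ddot X_I(t)=(D_tv)(t,X_I(t))$.

(iii) By (ii), $\nabla\chi_I$ and $D_t\chi_I$ are $O(1)$. With (i) and \eqref{hyp}, this shows that $\nabla$ and $D_t$ of the expression in (iii) are $O(1)$, as required. It remains to bound the expression itself. Moving from $I$ along $X_I$ and then in space, we find $|R-R(I)|\le\|D_tR\|+2\|\nabla R\|\le2\ep$ on $Q_I$. So it suffices to show that $\sum_I\chi_I^2=1+O(\ep)$.

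Let $Y$ be the trajectory through $(t,x)$, and fix $j\in\Z$ with $|t-j|<1$. For $I=(j,n)$, compare $\chi^2(Y(t)-X_I(t))$ with $\chi^2(Y(j)-n)$. If either is nonzero, Lemma~\ref{lem:traj} shows that the two arguments differ by at most $10\ep$ and that $|Y(j)-n|<3$. Therefore
\[
\sum_n\chi^2\big(x-X_{(j,n)}(t)\big)=\sum_n\chi^2(Y(j)-n)+O(\ep)=1+O(\ep).
\]
Multiply by $\eta^2(t-j)$ and sum over $j$.
\end{proof}

\section{The Shape of the Corrections}\label{sec:shape}

\subsection{The amplitudes and the pressure}

Let $\xi$ range over the six vectors $\mathbf e_m\pm\mathbf e_n$, $1\le m<n\le3$. Comparing entries shows that every symmetric matrix $H$ satisfies
\[
H=\sum_\xi L_\xi(H)\,\xi\otimes\xi,\qquad L_{\mathbf e_m\pm\mathbf e_n}(H)=\tfrac12(H_{mm}+H_{nn}\pm H_{mn})-\tfrac14\tr H.
\]
Here $L_\xi(\Id)=1/4$ and $|L_\xi(H)|\le|H|$. Let $\mathring R$ be the trace-free part of $R$, so that $|\mathring R|\le|R|$. We index the waves by pairs $J=(I,\xi)$ and define
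\[
H_I=\tfrac13e(I)\Id-\mathring R(I),\qquad a_J=L_\xi(H_I)^{1/2},\qquad P=-\tfrac13\sum_I\big(e(I)+\tr R(I)\big)\chi_I^2.
\]
The condition $12|R|\le e\le1$ ensures that the constants $a_J$ are real and lie in $[0,1]$. By construction,
\begin{equation}\label{algebra}
\sum_\xi a_{(I,\xi)}^2|\xi|^2=e(I),\qquad P\,\Id+\sum_Ja_J^2\chi_I^2\,\xi\otimes\xi=-\sum_I\chi_I^2R(I).
\end{equation}

\subsection{The profiles and their shifts}

Let $T_\xi$ be the circle in $\T^3=\R^3/\Z^3$ covered by the line $\R\xi$. Each sum $T_\xi+T_{\xi'}$ is a smooth image of a two-dimensional torus, so it is compact and has measure zero. We can thus fix an absolute constant $r\in(0,1)$ such that the closed $12r$-neighborhood of each such sum has measure less than $1/(6N)$.

Averaging a bump function along $T_\xi$ gives a nonconstant $\phi_\xi\in C^\infty(\T^3)$ that is supported within distance $r$ of $T_\xi$ and satisfies $\pr_\xi\phi_\xi=0$. Normalize it so that $\psi_\xi=\Delta\phi_\xi$ has $\int_{\T^3}\psi_\xi^2=1$. Let $\Phi_\xi\in C^\infty(\T^3)$ solve
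\[
\Delta\Phi_\xi=\psi_\xi^2-1.
\]
Then $\pr_\xi\Phi_\xi$ is harmonic with mean zero, so it vanishes. These profiles are fixed once and for all.

The frequency of the waves is $\lambda=r/\ep$. Given shifts $z_J\in\T^3$, define
\[
y_J(t,x)=\lambda(x-X_I(t))-z_J\in\T^3,\qquad\Gamma_J=\{(t,x)\in Q_I:\dist(y_J(t,x),T_\xi)\le r\}.
\]

\begin{lem}[Disjoint supports]\label{lem:disjoint}
The shifts can be chosen so that the sets $\Gamma_J$ are pairwise disjoint.
\end{lem}
\begin{proof}
Enumerate the indices and choose the shifts one at a time. When we reach $J=(I,\xi)$, at most $6N$ earlier indices $J'=(I',\xi')$ have $Q_{I'}\cap Q_I\ne\emptyset$. For such a $J'$, fix a time $t_0$ at which the two cylinders meet. If $(t,x)\in\Gamma_J\cap\Gamma_{J'}$, then
\[
(y_{J'}-y_J)(t,x)=z_J-z_{J'}+\lambda(X_I-X_{I'})(t)
\]
is within $2r$ of $T_\xi+T_{\xi'}$. By Lemma~\ref{lem:traj}, the point $z_J-z_{J'}+\lambda(X_I-X_{I'})(t_0)$ is then within $2r+10\ep\lambda=12r$ of that set. This confines $z_J$ to a set of measure less than $1/(6N)$ that does not depend on $(t,x)$. Choose $z_J$ outside the union of these sets.
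\end{proof}

\subsection{The potentials}

Each wave is described by two scalar functions in $C_c^\infty(Q_I)$:
\[
f_J=\lambda^{-2}a_J\chi_I\,\phi_\xi(y_J),\qquad g_J=\lambda^{-2}a_J^2\chi_I^2\,\Phi_\xi(y_J).
\]
Let $D_I=\pr_t+\dot X_I(t)\cdot\nabla$, and note that $D_I$ commutes with spatial derivatives. For a scalar function $F$, the symmetric tensor
\[
S_\xi F=\xi\otimes\nabla F+\nabla F\otimes\xi-(\pr_\xi F)\Id\qquad\text{satisfies}\qquad\dv S_\xi F=(\Delta F)\xi.
\]
Define a vector field and two symmetric tensors by
\begin{align*}
V_J&=(\Delta f_J)\xi-\nabla\pr_\xi f_J,\\
A_J&=(\Delta g_J)\,\xi\otimes\xi-S_\xi\pr_\xi g_J,\\
B_J&=S_\xi D_If_J-(\pr_\xi D_If_J)\Id.
\end{align*}
Taking divergences gives the exact identities
\begin{equation}\label{identities}
\dv V_J=0,\qquad\dv A_J=0,\qquad\dv B_J=D_IV_J.
\end{equation}
The velocity correction is $V=\sum_JV_J$. Its terms have disjoint supports, because $\supp V_J\subseteq\Gamma_J$.

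If $e(I)=0$, then $R(I)=0$ and $a_{(I,\xi)}=0$ for all $\xi$. Thus only the finitely many cylinders with $e(I)>0$ contribute to $V$, $P$, $A_J$ and $B_J$.

\section{Estimates for the Corrections}\label{sec:corr}

\begin{lem}\label{lem:wave}
We have $V_J=O_*(1)$, $B_J=O_*(\ep)$, and
\begin{equation}\label{quadratic}
V_J\otimes V_J-A_J=a_J^2\chi_I^2\,\xi\otimes\xi+O_*(\ep).
\end{equation}
\end{lem}
\begin{proof}
In the coordinates $s=t-t_I$, $h=x-X_I(t)$ we have $D_I=\pr_s$ and $\nabla=\nabla_h$. Both $\lambda^2f_J$ and $\lambda^2g_J$ have the form $b(s,h)\Psi(\lambda h-z_J)$, where $b$ is supported in $(-1,1)^4$, $\pr_\xi\Psi=0$, and the derivatives of $b$ and $\Psi$ of each order are bounded by absolute constants. Any product of this form is $O_*(1)$. Indeed, its gradient is $O(1/\ep)$, its $D_I$ derivative is $O(1)$, and $D_t=D_I+(v-\dot X_I)\cdot\nabla$ with $|v-\dot X_I|\le2\ep$ on $Q_I$.

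When we differentiate such a product, a factor $\lambda$ appears only if a spatial derivative falls on $\Psi$. The operators $\pr_\xi$ and $D_I$ act on $b$ alone. Since $\lambda^{-1}=O(\ep)$, it follows that
\begin{gather*}
\Delta f_J=a_J\chi_I\psi_\xi(y_J)+O_*(\ep),\qquad\Delta g_J=a_J^2\chi_I^2\big(\psi_\xi^2(y_J)-1\big)+O_*(\ep),\\
\nabla\pr_\xi f_J,\quad\nabla\pr_\xi g_J,\quad\nabla D_If_J=O_*(\ep).
\end{gather*}
Substitute these expressions into the definitions of $V_J$, $A_J$ and $B_J$.
\end{proof}

At most $N$ cylinders contain any given point, so $V=O_*(1)$ and $P=O_*(1)$. These are the first two bounds in (a).

\subsection{Local estimates on the energy}

Fix $t$ and let $V_I=\sum_\xi V_{(I,\xi)}$. Both $V_J$ and $A_J$ consist of spatial derivatives of compactly supported functions, so their integrals over $\R^3$ vanish. Integrate the trace of \eqref{quadratic} and sum over $\xi$. By \eqref{algebra} and the disjointness of the supports,
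\begin{equation}\label{loc1}
\int V\cdot V_I\,dx=\sum_\xi\int|V_{(I,\xi)}|^2\,dx=\eta^2(t-t_I)\,e(I)+O(\ep).
\end{equation}
For every constant vector $\omega$, Lemma~\ref{lem:cyl}(ii) gives
\begin{equation}\label{loc2}
\int(v-\omega)\cdot V_I\,dx=\int(v-\dot X_I)\cdot V_I\,dx=O(\ep).
\end{equation}

\begin{proof}[Proof of (c)]
There are $O(\rho^3)$ lattice points with $|t-t_I|<1$ and $e(I)>0$. Summing \eqref{loc1} and twice \eqref{loc2} over them, with $\omega=0$, we obtain
\[
\int\big(|v_1|^2-|v|^2\big)\,dx=\sum_{j\in\Z}\eta^2(t-j)E(j)+O(\ep\rho^3).
\]
The sum on the right is a convex combination of values $E(j)$ with $|j-t|<1$.
\end{proof}

\begin{proof}[Proof of (d)]
Let $Y$ be the trajectory through $(t,x)$. Choose $I$ with $\eta^2(t-t_I)\ge1/2$ and $|Y(t_I)-x_I|<1$. Lemma~\ref{lem:traj} gives $|x-X_I(t)|<2$. Hence $e(I)=1$ by \eqref{QZ}, and $V_I(t,\cdot)$ is supported in the open ball of radius $4$ about $x$. Adding \eqref{loc1} and \eqref{loc2} with $\omega=v_1(t,x)$, we get
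\[
\int_{|h|<4}\big(v_1(t,x+h)-v_1(t,x)\big)\cdot V_I(t,x+h)\,dh\ge\tfrac12-C\ep\ge\tfrac14
\]
if $\ep_0$ is small. Since $|V_I|\le C$, this proves (d).
\end{proof}

\section{Estimates for the New Stress}\label{sec:stress}

Let $K_J=(v-\dot X_I)\otimes V_J+V_J\otimes(v-\dot X_I)$. The new stress is the symmetric tensor
\begin{equation}\label{R1}
R_1=R+P\,\Id+\sum_J\big(V_J\otimes V_J-A_J+B_J+K_J\big).
\end{equation}
Because $\dot X_I$ does not depend on $x$, the identities \eqref{identities} give
\[
\pr_tV_J+\dv(v\otimes V_J+V_J\otimes v)=D_IV_J+\dv K_J=\dv(B_J+K_J).
\]
We also have $\dv A_J=0$ and $V\otimes V=\sum_JV_J\otimes V_J$. This proves \eqref{step}.

Using \eqref{algebra}, we rewrite \eqref{R1} as
\[
R_1=\Big(R-\sum_I\chi_I^2R(I)\Big)+\sum_J\big(V_J\otimes V_J-A_J-a_J^2\chi_I^2\,\xi\otimes\xi\big)+\sum_J(B_J+K_J).
\]
The first bracket is $O_*(\ep)$ by Lemma~\ref{lem:cyl}(iii). Each term in the sums over $J$ is supported in $Q_I$, and is $O_*(\ep)$ by Lemmas~\ref{lem:wave} and \ref{lem:cyl}(ii). Since the cylinders have bounded overlap, $R_1=O_*(\ep)$. This completes (a).

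Finally, suppose that $e=0$ on $Z(t,x)$. Then $R(t,x)=0$, and by \eqref{QZ} the point $(t,x)$ lies in no cylinder with $e(I)>0$. This gives (b) and finishes the proof of the Main Lemma.\qed

\section{Choosing the Parameters}\label{sec:param}

Fix $0<\alpha<1/5$ and define $\kappa>0$ by $1/\alpha=5+3\kappa$. Given $0<\theta\le1/2$, $u_0>0$ and $0<\ell_0\le1$, set
\[
\ep=\theta^{2+\kappa},\qquad u_k=\theta^ku_0,\qquad\ell_k=\theta^{k/\alpha}\ell_0,\qquad\tau_k=\ell_k/u_k.
\]
The same $\ep$ is used at every stage. In both applications we first take $\theta$ small and then take $\ell_0$ small. In particular, $\theta$ is always small enough that $\ep\le\ep_0$ and the next lemma holds.

\begin{lem}\label{lem:next}
If $\theta$ is small enough in terms of $\alpha$, then the pair $(v_1,R_1)$ produced by the Main Lemma at scale $(\ell_k,u_k)$ is $\ep$-slow at scale $(\ell_{k+1},u_{k+1})$, and $\|R_1\|\le10^{-3}u_{k+1}^2$.
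\end{lem}
\begin{proof}
By scaling we may assume $\ell_k=u_k=1$. Then $u_{k+1}=\theta$ and $\ell_{k+1}\le\tau_{k+1}=\theta^\kappa\ep^2$. The new advective derivative is $D_t'=D_t+V\cdot\nabla$, and $\|V\|\le C_0$. So (a) and \eqref{hyp} give
\[
\|\nabla v_1\|+\|D_t'v_1\|\le C/\ep,\qquad\|\nabla R_1\|+\|D_t'R_1\|\le C,\qquad\|R_1\|\le C\theta^\kappa u_{k+1}^2.
\]
Take $C\theta^\kappa\le10^{-3}$. After multiplication by $\tau_{k+1}$, the first sum is at most $\ep\le u_{k+1}$ and the second is at most $\ep^2\le\ep u_{k+1}^2$.
\end{proof}

The iteration starts from a pair $(v_{(0)},R_{(0)})$ that is $\ep$-slow at scale $(\ell_0,u_0)$ and has $R_{(0)}=0$. At stage $k$ we choose a function $e_{(k)}$ with bounded support such that
\begin{equation}\label{adm-k}
12|R_{(k)}|\le e_{(k)}\le u_k^2.
\end{equation}
The Main Lemma at scale $(\ell_k,u_k)$ then yields $V_{(k)}$, $P_{(k)}$, $R_{(k+1)}$ and $v_{(k+1)}=v_{(k)}+V_{(k)}$. Lemma~\ref{lem:next} allows us to continue, and at every stage
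\begin{equation}\label{bounds-k}
\|R_{(k)}\|\le10^{-3}u_k^2,\qquad\|v_{(k)}\|\le M:=\|v_{(0)}\|+2C_0u_0.
\end{equation}
Let $Z_k(t,x)$ be the set $Z(t,x)$ at stage $k$. Since $2\ell_k\le M\tau_k$, it lies within distance $d_k$ of $(t,x)$, where
\begin{equation}\label{dk}
d_k=(1+2M)\tau_k,\qquad\sum_{k\ge0}d_k\le2d_0.
\end{equation}

\begin{prop}[Convergence]\label{prop:conv}
For any choice of the $e_{(k)}$ as above, the series $W=\sum_kV_{(k)}$ and $\Pi=\sum_kP_{(k)}$ converge uniformly, and
\begin{equation}\label{limit}
\pr_tW+\dv(v_{(0)}\otimes W+W\otimes v_{(0)}+W\otimes W)+\nabla\Pi=0,\qquad\dv W=0.
\end{equation}
Moreover, with $\Lambda$ depending only on $\alpha$, $\theta$ and an upper bound for $M$,
\begin{equation}\label{holder}
\|W\|_{C^\alpha_{t,x}}\le\Lambda u_0\ell_0^{-\alpha},\qquad\|\Pi\|_{C^{2\alpha}_{t,x}}\le\Lambda(u_0\ell_0^{-\alpha})^2.
\end{equation}
\end{prop}
\begin{proof}
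By (a) the series converge uniformly, with $\|W\|\le2C_0u_0$ and $\|\Pi\|\le2C_0u_0^2$. Sum \eqref{step} over the first $n$ stages. The quadratic terms telescope to $v_{(n)}\otimes v_{(n)}-v_{(0)}\otimes v_{(0)}$, and the right side to $\dv R_{(n)}$. Letting $n\to\infty$ gives \eqref{limit}.

Writing $\pr_t=D_t-v_{(k)}\cdot\nabla$, we get from (a) that $\|\nabla_{t,x}V_{(k)}\|\le\Lambda u_k/\ell_k$ and $\|\nabla_{t,x}P_{(k)}\|\le\Lambda u_k^2/\ell_k$. Here and below $\Lambda$ may increase from line to line. Between two points of space-time at distance $d$, the functions $V_{(k)}$ and $P_{(k)}$ therefore change by at most $\Lambda u_k\min\{1,d/\ell_k\}$ and $\Lambda u_k^2\min\{1,d/\ell_k\}$. Now $u_k=u_0\ell_0^{-\alpha}\ell_k^\alpha$, and summing two geometric series gives
\[
\sum_k\ell_k^\beta\min\{1,d/\ell_k\}=\sum_{\ell_k\le d}\ell_k^\beta+d\sum_{\ell_k>d}\ell_k^{\beta-1}\le\Lambda d^\beta\qquad\text{for }\beta=\alpha,\,2\alpha.
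\]
This proves \eqref{holder}.
\end{proof}

\section{Perturbations of Smooth Euler Flows}\label{sec:pert}

We now prove Theorem~\ref{thm:pert}. Fix a set $[t_\star-\sigma,t_\star+\sigma]\times B_\star\subseteq\Omega$, where $\sigma>0$ and $B_\star$ is a ball. Fix also $\rho\ge1$ such that $|x|\le\rho$ on $\calU$. In addition to the requirements of Section~\ref{sec:param}, take $\theta$ so small that
\begin{equation}\label{theta}
C_0\ep\rho^3\le\tfrac14|B_\star|,\qquad4C_0\theta\,\big|\{h\in\R^3:|h|<4\}\big|\le\tfrac12c_0.
\end{equation}

\subsection{Construction of the solution}

Let $v_{(0)}\in C_c^\infty(\R\times\R^3)$ be any vector field equal to $\bar v$ on $\calU$, and put $u_0=\ell_0^{1/3}$. As $\ell_0\to0$, the number $M$ stays bounded, while
\[
\tau_0,\qquad\tau_0/u_0,\qquad d_0,\qquad u_0\ell_0^{-\alpha}
\]
all tend to zero. In particular, $(v_{(0)},0)$ is $\ep$-slow at scale $(\ell_0,u_0)$ when $\ell_0$ is small.

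Let $\Omega_k$ be the set of points at distance at most $\sum_{j<k}d_j$ from $\overline\Omega$, and take
\[
e_{(k)}=u_k^2\,\mathbf 1_{\Omega_k}.
\]
If $R_{(k)}$ vanishes outside $\Omega_k$, then \eqref{adm-k} holds by \eqref{bounds-k}. Property (b) then shows that $V_{(k)}$, $P_{(k)}$ and $R_{(k+1)}$ vanish outside $\Omega_{k+1}$. So the iteration is defined for all $k$, and we set $(v,p)=(\bar v+W,\bar p+\Pi)$.

\subsection{Verification of Statements 1--4}

\paragraph{Statements 1 and 2.}
By \eqref{dk}, all the $\Omega_k$ lie in one compact subset of $\calU$ when $\ell_0$ is small. This gives Statement 1. It also allows us to replace $v_{(0)}$ by $\bar v$ in \eqref{limit}. Adding the equations for $(\bar v,\bar p)$, we see that $(v,p)$ solves \eqref{E}. Statement 2 follows from \eqref{holder} for small $\ell_0$.

\paragraph{Statement 3.}
Let $B$ be a ball with $\overline B\subseteq\Omega'$. For all large $k$ and all $x\in B$, the set $Z_k(t,x)$ lies in $\Omega$ and the ball of radius $4\ell_k$ about $x$ lies in $\Omega'$. On $\calU$ we have $|v-v_{(k+1)}|\le2C_0\theta u_k$. Hence (d) and \eqref{theta} give
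\begin{equation}\label{rough}
\int_B\int_{|h|<4}|v(t,x+\ell_kh)-v(t,x)|\,dh\,dx\ge\tfrac12c_0|B|u_k=\tfrac12c_0|B|u_0\ell_0^{-\alpha}\,\ell_k^\alpha.
\end{equation}
If $v(t,\cdot)\in C^s(\Omega')$, the left side is at most a constant times $\ell_k^s$. The same is true if $v(t,\cdot)\in W^{s,1}(\Omega')$, since the left side is bounded by
\[
4^{3+s}\ell_k^s\int_{\Omega'}\int_{\Omega'}\frac{|v(t,x')-v(t,x)|}{|x'-x|^{3+s}}\,dx'\,dx.
\]
For $s>\alpha$, either bound contradicts \eqref{rough} as $k\to\infty$. (The other usual definitions of $W^{s,1}$ give spaces that embed locally in this one with any smaller $s$, so they are covered too.)

\paragraph{Statement 4.}
If $\ell_0$ is small, then $\tau_k\le\sigma$ and $\ell_k^3\,\#(B_\star\cap\ell_k\Z^3)\ge\frac12|B_\star|$ for every $k$. By (c) and \eqref{theta},
\[
\int\big(|v_{(k+1)}|^2-|v_{(k)}|^2\big)(t_\star,x)\,dx\ge\tfrac14|B_\star|u_k^2.
\]
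Summing over $k$ shows that the function $\mathcal E(t)=\int(|v|^2-|\bar v|^2)(t,x)\,dx$ is positive at $t_\star$. Its integrand vanishes outside $\calU$, so the inequality in Statement 4 follows.

Suppose finally that the energy of $v$, and hence that of $\bar v$, is finite. If the energy of $\bar v$ is constant, then that of $v$ is not, because $\mathcal E$ is nonzero and has compact support. If the energy of $\bar v$ takes two different values, then so does that of $v$ once $\ell_0$ is small, because $\sup|\mathcal E|\to0$ as $\ell_0\to0$. Theorem~\ref{thm:pert} is proved.\qed

\section{Prescribing the Energy Profile}\label{sec:energy}

\subsection{Reduction of Theorem~\ref{thm:energy}}

It is enough to construct, for each $\bar e$, one solution $(v,p)\in C^\alpha_{t,x}\times C^{2\alpha}_{t,x}$ with energy profile $\bar e$ and support in $\supp\bar e\times\{|x|\le2\}$. Indeed, for $0<\mu\le1$ the pair
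\[
\big(\mu v(t,x/\mu),\ \mu^2p(t,x/\mu)\big)
\]
is again a solution. It is supported in $|x|\le2\mu$, its energy is multiplied by $\mu^5$, and its velocity has $C^\alpha_{t,x}$ norm at most $\mu^{1-\alpha}\|v\|_{C^\alpha_{t,x}}$. After a translation, $\{|x|\le2\mu_0\}\subseteq U$ for some $0<\mu_0\le1$. For $A>0$ we obtain $(v_A,p_A)$ by rescaling the solution with profile $\mu_0^{-5}\bar e$, taking $\mu=\mu_0A^{1/5}$. For $A=0$ we take the zero solution.

\subsection{Choosing the energy increment}

Let $v_{(0)}=0$ and $u_0^2=1+\sup\bar e$. The number $\theta$ will depend only on $\alpha$. Define
\[
r_k=1+\sum_{j<k}d_j,\qquad m_k=\ell_k^3\,\#\{n\in\Z^3:|\ell_kn|\le r_k\}.
\]
Once $\theta$ is fixed, take $\ell_0$ so small that for all $k$,
\begin{equation}\label{ell0}
r_k\le2,\qquad3\le m_k\le40,\qquad\|\bar e\|_{C^\gamma}\tau_k^\gamma\le\ep u_k^2.
\end{equation}
The first condition can be met by \eqref{dk}. The second can be met because $m_k$ approximates the volume of a ball of radius between $1$ and $2$. The third reduces to the case $k=0$, since $\gamma=\frac{2\alpha}{1-\alpha}$ gives $\tau_k^\gamma=\theta^{2k}\tau_0^\gamma$.

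Let $G_k(t)=\bar e(t)-\int|v_{(k)}|^2(t,x)\,dx$ be the missing energy. Writing $y_+=\max\{y,0\}$, we choose
\[
e_{(k)}(t,x)=m_k^{-1}\big(G_k(t)-2u_{k+1}^2\big)_+\,\mathbf 1_{\{|x|\le r_k\}}.
\]
This function has bounded support because $G_k\le\bar e$. The corresponding sum in (c) is $E(s)=(G_k(s)-2u_{k+1}^2)_+$.

\begin{claim}\label{claim}
The iteration is defined for all $k$, and the following statements hold.
\begin{enumerate}
\item[(i)] $v_{(k)}$ and $R_{(k)}$ vanish for $|x|>r_k$.
\item[(ii)] $0\le G_k(t)\le3u_k^2$ for all $t$.
\item[(iii)] $G_k(t)\ge u_k^2$ whenever $R_{(k)}(t,\cdot)\not\equiv0$.
\end{enumerate}
\end{claim}

\subsection{Verification of Claim~\ref{claim}}

The three statements hold for $k=0$. Assume they hold for $k$. By (ii) and \eqref{ell0}, $e_{(k)}\le u_k^2$. At points where $R_{(k)}\ne0$, statements (i) and (iii) and the bound \eqref{bounds-k} give $e_{(k)}\ge u_k^2/80\ge12|R_{(k)}|$. Thus \eqref{adm-k} holds and stage $k$ can be carried out. By (b), the fields $V_{(k)}$, $P_{(k)}$ and $R_{(k+1)}$ vanish for $|x|>r_{k+1}$. This proves (i) for $k+1$.

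Since $v_{(0)}=0$, the triple $(v_{(k)},\sum_{j<k}P_{(j)},R_{(k)})$ solves \eqref{ER}. As in \cite{BDLIS15,IO14}, we multiply the equation by $v_{(k)}$ and integrate by parts to get
\[
\Big|\frac d{dt}\int|v_{(k)}|^2\,dx\Big|=2\Big|\int\nabla v_{(k)}:R_{(k)}\,dx\Big|\le C\ep u_k^2/\tau_k.
\]
Together with \eqref{ell0}, this yields
\begin{equation}\label{modulus}
|G_k(s)-G_k(t)|\le C\ep u_k^2\qquad\text{for }|s-t|\le\tau_k.
\end{equation}
By (c) with $\rho=2$, stage $k$ therefore adds the energy $(G_k(t)-2u_{k+1}^2)_++O(\ep u_k^2)$ at time $t$. That is,
\begin{equation}\label{gap}
\big|G_{k+1}(t)-\min\{G_k(t),2u_{k+1}^2\}\big|\le C\ep u_k^2.
\end{equation}
The constants are absolute and $\ep u_k^2=\theta^\kappa u_{k+1}^2$. We fix $\theta$ so small that the right sides of \eqref{modulus} and \eqref{gap} are at most $\frac12u_{k+1}^2$. For each $t$ there are now two cases.

\emph{Case 1: $G_k(s)>2u_{k+1}^2$ for some $s$ with $|s-t|\le\tau_k$.} Then $G_k(t)\ge\frac32u_{k+1}^2$ by \eqref{modulus}, and \eqref{gap} gives $u_{k+1}^2\le G_{k+1}(t)\le3u_{k+1}^2$.

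\emph{Case 2: $G_k(s)\le2u_{k+1}^2$ for all such $s$.} Then $e_{(k)}=0$ on $Z_k(t,x)$ for every $x$. By (b), the fields $V_{(k)}$, $P_{(k)}$ and $R_{(k+1)}$ vanish at time $t$. Hence $G_{k+1}(t)=G_k(t)\in[0,2u_{k+1}^2]$.

In both cases (ii) and (iii) hold for $k+1$, and the claim is proved.

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By Proposition~\ref{prop:conv}, the pair $(v,p)=(W,\Pi)$ is a weak solution in $C^\alpha_{t,x}\times C^{2\alpha}_{t,x}$. It vanishes for $|x|>2$, and its energy profile is $\bar e$ by Claim~\ref{claim}(ii). If $\bar e(t)=0$, then $G_{k+1}(t)\le0$, so Case 2 occurs at every stage and $v$ and $p$ vanish at time $t$. The support therefore lies in $\supp\bar e\times\{|x|\le2\}$, as the reduction requires.
\end{proof}

\begin{thebibliography}{BDLSV19}

\bibitem[BDLIS15]{BDLIS15}
T.~Buckmaster, C.~De~Lellis, P.~Isett, and L.~Sz\'ekelyhidi, Jr.
Anomalous dissipation for $1/5$-H\"older Euler flows.
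\emph{Ann. of Math. (2)}, 182:127--172, 2015.

\bibitem[BDLSV19]{BDLSV19}
T.~Buckmaster, C.~De~Lellis, L.~Sz\'ekelyhidi, Jr., and V.~Vicol.
Onsager's conjecture for admissible weak solutions.
\emph{Comm. Pure Appl. Math.}, 72:229--274, 2019.

\bibitem[CET94]{CET94}
P.~Constantin, W.~E, and E.~S. Titi.
Onsager's conjecture on the energy conservation for solutions of Euler's equation.
\emph{Comm. Math. Phys.}, 165:207--209, 1994.

\bibitem[DLK22]{DLK22}
C.~De~Lellis and H.~Kwon.
On non-uniqueness of H\"older continuous globally dissipative Euler flows.
\emph{Anal. PDE}, 15, 2022. arXiv:2006.06482.

\bibitem[DLS09]{DLS09}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
The Euler equations as a differential inclusion.
\emph{Ann. of Math. (2)}, 170:1417--1436, 2009.

\bibitem[DLS13]{DLS13}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
Dissipative continuous Euler flows.
\emph{Invent. Math.}, 193:377--407, 2013.

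\bibitem[DLS14]{DLS14}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
Dissipative Euler flows and Onsager's conjecture.
\emph{J. Eur. Math. Soc.}, 16:1467--1505, 2014.

\bibitem[DRT22]{DRT22}
L.~De~Rosa and R.~Tione.
Sharp energy regularity and typicality results for H\"older solutions of incompressible Euler equations.
\emph{Anal. PDE}, 15, 2022. arXiv:1908.03529.

\bibitem[DS17]{DS17}
S.~Daneri and L.~Sz\'ekelyhidi, Jr.
Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations.
\emph{Arch. Ration. Mech. Anal.}, 224:471--514, 2017.

\bibitem[EPP24]{EPP24}
A.~Enciso, J.~Pe\~nafiel-Tom\'as, and D.~Peralta-Salas.
An extension theorem for weak solutions of the 3d incompressible Euler equations and applications to singular flows.
arXiv:2404.08115, 2024.

\bibitem[Eyi94]{Eyi94}
G.~L. Eyink.
Energy dissipation without viscosity in ideal hydrodynamics. I. Fourier analysis and local energy transfer.
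\emph{Phys. D}, 78:222--240, 1994.

\bibitem[IO14]{IO14}
P.~Isett and S.-J. Oh.
On nonperiodic Euler flows with H\"older regularity.
arXiv:1402.2305. Theorem numbers refer to the version containing both main theorems.

\bibitem[IO16]{IO16}
P.~Isett and S.-J. Oh.
On nonperiodic Euler flows with H\"older regularity.
\emph{Arch. Ration. Mech. Anal.}, 221:725--804, 2016.

\bibitem[IO17]{IO17}
P.~Isett and S.-J. Oh.
On the kinetic energy profile of H\"older continuous Euler flows.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34:711--730, 2017.

\bibitem[Ise13]{Ise13}
P.~Isett.
Regularity in time along the coarse scale flow for the incompressible Euler equations.
arXiv:1307.0565, 2013.

\bibitem[Ise17]{Ise17}
P.~Isett.
\emph{H\"older Continuous Euler Flows in Three Dimensions with Compact Support in Time}.
Annals of Mathematics Studies 196, Princeton University Press, 2017.

\bibitem[Ise18]{Ise18}
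P.~Isett.
A proof of Onsager's conjecture.
\emph{Ann. of Math. (2)}, 188:871--963, 2018.

\bibitem[Ons49]{Ons49}
L.~Onsager.
Statistical hydrodynamics.
\emph{Nuovo Cimento (9)}, 6 (Supplemento 2):279--287, 1949.

\end{thebibliography}

\end{document}
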